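\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\re}{{\rm Re}\,}
\begin{document}

\title{Axion-induced symmetry keeps the axion massless\\ at any gauge coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The chiral symmetry which an axion field gives to massive fermions is known to
be respected by suitable regularizations of the fermion loop. Here it is
realized exactly in a ghost-free lattice theory with quantized quark, gauge and
axion fields. It is proved that the symmetry breaks spontaneously above an
explicit value of the decay constant and that the axion is then massless, for
every gauge coupling, quark mass matrix and vacuum angle. Non-abelian axions are
included. The angle $\theta$ is shown not to be relaxed in this theory.
\end{abstract}

\section{Introduction}

A chiral rotation leaves the classical action of a massless quark unchanged, but
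not that of a massive one. Peccei and Quinn [1] restored the invariance with a
spinless field, whose phase $\varphi$ describes the axion [2]. With the mass
term $m\bar\psi e^{i\varphi\gamma_5}\psi$ and the kinetic term
$\frac12\rho_0^2\partial_\mu\varphi\partial^\mu\varphi$, the action has the
symmetry
\begin{equation}
\psi\to e^{i\alpha\gamma_5}\psi,\qquad
\bar\psi\to\bar\psi e^{i\alpha\gamma_5},\qquad
\varphi\to\varphi-2\alpha .
\label{pq}
\end{equation}

What becomes of (\ref{pq}) after quantization depends on the regulator.
Mitra [3] observed that it survives, in flat or curved spacetime, if the
Pauli-Villars masses carry the same factor $e^{i\varphi\gamma_5}$. He concluded
that the constant part of $\varphi$ drops out of the effective action and cannot
shift $\theta$. The observation has since been extended to non-abelian axions,
to the fermion measure and the zeta function [4], and to a Wilson lattice action
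[5]. Lattice actions of this kind go back to Smit and Swift [6].

What [3--5] establish is the invariance of an action, a measure or a
determinant. They do not determine the vacuum or the spectrum of the interacting
theory. The difference matters, because the conventional axion owes its mass to
non-perturbative gauge dynamics. There are also obstacles to going further.
Pauli-Villars fields include ghosts and regulate only the fermion loop. The
fermion determinant is in general complex when $\varphi$ varies or
$\theta\neq0$. Reflection positivity could replace a positive measure, but it is
difficult to combine with chiral symmetry on a lattice [7,8]. The proofs of
chiral symmetry breaking for lattice fermions known to us concern infinite gauge
coupling [9] or four-fermion models without gauge fields [10].

We shall construct a lattice Hamiltonian which has the exact symmetry, has no
ghosts or fermion doublers, and is reflection positive. The new ingredient is a
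form factor in the quark kinetic term which disappears in the classical
continuum limit. It allows the method of infrared bounds [11] to be applied. We
then prove that the symmetry is spontaneously broken, that the static axion
propagator lies between two multiples of $1/k^2$, and that the axion field
creates states with energy of order at most $|k|$. None of the constants depends
on the gauge coupling, the quark masses or $\theta$. The results are
non-perturbative and uniform in the volume. They hold at finite lattice spacing,
and no continuum limit is claimed.

\section{Lattice regularization}

Take a periodic cubic lattice of even side $L\ge4$, with $V=L^3$ sites and
continuous time. The spacing $a$ is the unit of length, and $f=a\rho_0$. The
gauge group $G$ is any compact connected matrix group. The quark field is
antiperiodic and has $N$ internal components, colour and flavour together, on
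which $G$ acts by a unitary representation $R$. The axion field $\Sigma_x$ takes
values in a closed connected group $K\subset U(N)$ of dimension $d\ge1$ which
commutes with $R$. The ordinary axion has $\Sigma=e^{i\varphi}$. The non-abelian
axions of [4,5] correspond to $K=SU(N_f)$. The mass matrix $M$ is any complex
matrix commuting with $R$.

For $N\times N$ matrices put $X\cdot Y=N^{-1}\re\tr X^\dagger Y$ and
$|X|^2=X\cdot X$, so that $|\Sigma|=1$. This gives $K$ a bi-invariant metric,
with Laplacian $\Delta$. Let $\mathcal E$ be the real linear span of $K$ and $n$
its dimension. In the basis $\psi=(\psi_L,\psi_R)$ define
\begin{equation}
\alpha_j=\begin{pmatrix}-\sigma_j&0\\0&\sigma_j\end{pmatrix},\quad
B[X]=\begin{pmatrix}0&X\\X^\dagger&0\end{pmatrix},\quad
Z_{xy}=\begin{pmatrix}z(\Sigma_x\Sigma_y^\dagger)&0\\
0&z(\Sigma_x^\dagger\Sigma_y)\end{pmatrix},
\end{equation}
where the form factor is
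\begin{equation}
z(W)=\frac12+\frac{W+W^\dagger+\tr(W+W^\dagger)}{4(N+1)} .
\label{z}
\end{equation}
Each $\alpha_j$ anticommutes with $B$ and commutes with the hermitian matrix
$Z_{xy}=Z_{yx}$. For the ordinary axion,
$Z_{xy}=\cos^2\frac12(\varphi_x-\varphi_y)$.

The Hamiltonian is $H=H_G+H_\Sigma+H_F$, with
\begin{align}
H_G&=\frac{g^2}2\sum_{\rm links}E^2-\frac1{g^2}\sum_{\rm plaquettes}\re\tr U_p,\\
H_\Sigma&=-\frac1{2f^2}\sum_x\Delta_x
+\frac{f^2}2\sum_{\rm links}|\Sigma_x-\Sigma_y|^2,\\
H_F&=\sum_x\psi_x^\dagger B[\Sigma_x(M+3r)]\psi_x
+\sum_{|x-y|=1}\psi_x^\dagger\,t_{xy}R(U_{xy})\,\psi_y,\\
t_{xy}&=-\frac i2\,\vec\alpha\cdot(y-x)\,Z_{xy}-\frac r4B[\Sigma_x+\Sigma_y].
\end{align}
Here $H_G$ is the usual gauge Hamiltonian [12], with $-E^2$ the Laplacian on
$G$. The last sum in $H_F$ runs over ordered pairs. The Wilson parameter $r$ is
fixed with
\begin{equation}
0<r\le\frac1{\sqrt{2(N+1)}} .
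\label{r}
\end{equation}
Only gauge invariant states are admitted, with the colour charge of the quarks
ordered as a commutator, $\frac12[\psi^\dagger,\psi]$. Since $H$ is an elliptic
operator on a compact manifold, it is self-adjoint, its spectrum is discrete and
its eigenfunctions are smooth.

For $\Sigma=1$ one has Wilson fermions. Their free energies at $M=m$ are given
by $\sum_j\sin^2p_j+[m+r\sum_j(1-\cos p_j)]^2$ for the square of the
single-particle energy, so the doublers are heavy. As usual with Wilson
fermions, $\theta$ is introduced through the phase of $M$ relative to the Wilson
term [13]. For smooth fields $Z=1+O(a^2)$ and the Wilson term is $O(a)$. The
single-particle Hamiltonian thus tends to $-i\vec\alpha\cdot\vec D+B[\Sigma M]$.
Since $B[me^{i\varphi}]=\gamma_0me^{i\varphi\gamma_5}$, this is the classical
theory of [3]. With $Z=1$ one would have the Hamiltonian form of the Smit-Swift
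model.

Every term of $H$ is invariant under
\begin{equation}
\Sigma_x\to\gamma\Sigma_x,\qquad \psi_{Lx}\to\gamma\psi_{Lx},\qquad\gamma\in K .
\label{sym}
\end{equation}
For the ordinary axion this is (\ref{pq}) combined with a phase rotation of
$\psi$, which is also a symmetry. Each generator is a sum of gauge invariant
operators $Q_x$ acting on single sites. For (\ref{pq}),
\begin{equation}
Q_x=\psi_x^\dagger\gamma_5\psi_x-2i\,\partial/\partial\varphi_x .
\end{equation}
If $H_{xy}$ denotes the terms of $H$ on the link $xy$, then
$[H_{xy},Q_x+Q_y]=0$. Hence there is an exact conservation law,
\begin{equation}
i[H,Q_x]+\sum_yJ_{xy}=0,\qquad J_{xy}=-i[H_{xy},Q_x]=-J_{yx}.
\end{equation}

The invariance extends to curved spacetime. One may use any graph and give each
term its own time-dependent coefficient. In the quark terms the coefficients may
be spinor matrices commuting with $\gamma_5$, and it is through these that a
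tetrad and a spin connection enter. The total charges still commute with the
Hamiltonian at all times. The rest of the paper concerns the flat lattice.

To state the results, define
\begin{equation}
\Sigma_0=\frac1V\sum_x\Sigma_x,\quad S=1\cdot\Sigma_0,\quad
H_\epsilon=H-\epsilon f^2VS,\quad \eta=\frac{0.252\sqrt{nd}}{f^2}.
\end{equation}
The source $\epsilon$ serves to select a vacuum. Let $T$ be a hermitian
generator of $K$ with $|T|=1$ and operator norm $\|T\|$, and put
\begin{equation}
b=1-\eta\|T\|^2,\qquad c=12N\|T\|^2 .
\end{equation}
For a lattice momentum $k\ne0$ let $\hat k^2=\sum_j4\sin^2(k_j/2)$, and let
$w(x)\propto\cos(k\cdot x)$ with $\sum_xw^2=1$. The corresponding axion mode
and its static propagator are
\begin{equation}
A=\sum_xw(x)\,(iT)\cdot\Sigma_x,\qquad
\chi(k)=2\langle\Omega|A(H_\epsilon-E_\epsilon)^{-1}A|\Omega\rangle .
\label{chi}
\end{equation}
Here $\Omega$ is any normalized ground state of $H_\epsilon$ of definite
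momentum, and $E_\epsilon$ is its energy. It will be shown that $A\Omega$ is
orthogonal to all ground states, so that $\chi$ is well defined.

Fix $f$ and numbers $\epsilon=\epsilon_L>0$ with $\epsilon_LV^2\to\infty$. There
is an $L_0$, depending only on $K$, $f$ and this sequence, such that (A) and (B)
hold for all $L\ge L_0$, all $g>0$ and all $M$.

\medskip\noindent
{\bf (A)} {\it Every ground state of $H$ has
$\langle|\Sigma_0|^2\rangle\ge1-\eta$. Every ground state of $H_\epsilon$ has
$\langle S\rangle\ge1-\eta$.}

\medskip\noindent
{\bf (B)} {\it If $b>0$, then for every $k\neq0$
\begin{equation}
\frac{b^2}{(f^2+c)\hat k^2+\epsilon f^2}\le\chi(k)\le\frac1{f^2\hat k^2}.
\label{pole}
\end{equation}
Moreover $A$ connects $\Omega$ to an eigenstate with momentum transfer $\pm k$
and positive excitation energy at most
\begin{equation}
\omega_k=b^{-1}\sqrt{(1+c/f^2)\hat k^2+\epsilon}.
\label{omega}
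\end{equation}
At least three quarters of $\chi(k)$ comes from excitation energies up to
$2\omega_k$.}

\medskip
This is the sense in which the axion is massless. For the ordinary axion $n=2$,
$d=1$ and $T=1$, so that $b>0$ whenever $a\rho_0\ge0.6$. As $f\to\infty$ and
$\epsilon\to0$, the ratio of the two bounds in (\ref{pole}) tends to 1, and
$\omega_k\to|\hat k|$. One may take $\epsilon=V^{-3/2}$. Then
$\|H_\epsilon-H\|\le f^2L^{-3/2}$, which is negligible in comparison with
$|\hat k|\ge4/L$, so the low levels are present in the symmetric Hamiltonian $H$
itself.

The restriction on $f$ disappears if $\varphi$ is treated as a real variable
instead of an angle.

\medskip\noindent
{\bf (C)} {\it Let $\Sigma_x=e^{i\varphi_x}$ with $\varphi_x\in\mathbb R$.
Replace $|\Sigma_x-\Sigma_y|^2$ in $H_\Sigma$ by $(\varphi_x-\varphi_y)^2$, the
source by $\frac12\epsilon f^2\sum_x\varphi_x^2$, and $A$ by
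$\sum_xw(x)\varphi_x$. Then} (B) {\it holds with $b=1$ and $c=12N$ for all
$f,\epsilon,g>0$, all $M$ and all even $L\ge4$.}

\medskip
The last result concerns $\theta$, with $\Sigma_x\in K$ again. Let $H_W(M)$ be
the Wilson Hamiltonian $H_G+H_F$ at $\Sigma=1$, written in terms of the
invariant quark fields $(\Sigma^\dagger\psi_L,\psi_R)$. Let $E(M)$, $E_\Sigma$
and $E_W(M)$ be the lowest eigenvalues of $H$, $H_\Sigma$ and $H_W(M)$.

\medskip\noindent
{\bf (D)} {\it There is a constant $C$, depending only on $N$ and $K$, such
that for $f\ge1$ and all $L$, $g$, $M$, and in every ground state of $H$,}
\begin{equation}
|E(M)-E_\Sigma-E_W(M)|\le\frac{CV}f,\qquad
0\le\langle H_W(M)\rangle-E_W(M)\le\frac{CV}f .
\label{theta}
\end{equation}

\section{Reflection positivity}

Let $\epsilon\ge0$. Given $h_x\in\mathcal E$, form $H(h)$ from $H_\epsilon$ by
replacing $\Sigma_x-\Sigma_y$ in $H_\Sigma$ with $\Sigma_x-\Sigma_y-h_x+h_y$.
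Let $E[h]$ be its lowest eigenvalue on gauge invariant states. We shall prove
\begin{equation}
E[h]\ge E[0].
\label{gd}
\end{equation}
The variational argument is adapted from Kennedy, Lieb and Shastry [11], and the
particle-hole reflection of fermions from Lieb [14]. Cutting gauge links in half
is also a known device [7,15]. What has to be supplied is the positivity of the
quark hopping term in the presence of the axion.

Call a matrix kernel $Y(\Sigma,\Sigma')$ positive if it is a finite sum of terms
$\kappa(\Sigma)\kappa(\Sigma')^\dagger$ with continuous rectangular matrices
$\kappa$. Fix an axis $j$, and put $\Gamma=i\alpha_jB[\Sigma]$ and
$\Gamma'=i\alpha_jB[\Sigma']$. These are hermitian, and
$\Gamma\Gamma'={\rm diag}(\Sigma\Sigma'^\dagger,\Sigma^\dagger\Sigma')$. We
claim that the kernels
\begin{equation}
Y_\pm(\Sigma,\Sigma')=Z(\Sigma,\Sigma')\pm\frac r2(\Gamma+\Gamma')
\end{equation}
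are positive. Indeed, (\ref{z}) gives
\begin{align}
Y_\pm={}&\frac12(1\pm r\Gamma)(1\pm r\Gamma')
+\Big(\frac1{4(N+1)}-\frac{r^2}2\Big)\Gamma\Gamma'\nonumber\\
&+\frac1{4(N+1)}\,
{\rm diag}\big(v(\Sigma,\Sigma'),\,v(\Sigma^\dagger,\Sigma'^\dagger)\big),
\end{align}
where $v(X,X')=X'X^\dagger+\tr X'X^\dagger+\tr XX'^\dagger$. The first two terms
are positive by (\ref{r}). The kernel $\tr XX'^\dagger$ is positive as well. For
the rest of $v$, use
\begin{equation}
(X'X^\dagger+\tr X'X^\dagger)_{pq}
=\frac12\sum_{l,m,s}(\delta_{pl}X^*_{ms}+\delta_{pm}X^*_{ls})
(\delta_{ql}X'_{ms}+\delta_{qm}X'_{ls}).
\end{equation}
This proves the claim. The form factor is needed here. With $Z=1$, the two
values $\Sigma=\pm1$ and an eigenvector of $\Gamma$ produce the matrix
$\left(\begin{smallmatrix}1+r&1\\1&1-r\end{smallmatrix}\right)$, whose
determinant is negative.

Now cut the lattice along two opposite planes which are normal to the axis $j$
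and bisect links. Let $\vartheta$ be the reflection and $\Lambda_+$ one of the
halves. A cut link joins $x\in\Lambda_+$ to $\vartheta x=x\pm e_j$, with one
sign on each plane. By reversing the sign of $\psi$ on a slab, place the
antiperiodicity factor $-1$ on the links with the lower sign.

Write the gauge variable of a cut link as $u_xu_{\vartheta x}^{-1}$. Its
functions are the functions of the two $u$'s which are invariant under a common
right multiplication, that is, under a gauge transformation at the midpoint. On
these, $E^2$ equals the mean of the two corresponding operators for the $u$'s.

Let $\mathcal H_+$ be the Hilbert space of the bosonic variables of $\Lambda_+$,
including the $u_x$, and of fermion operators $\lambda_x$, $x\in\Lambda_+$. We
realize the whole system on $\mathcal H_+\otimes\overline{\mathcal H}_+$. The
bar denotes the complex conjugate space and the conjugate operators on it. For a
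function $F$ of the bosonic variables, $\overline F$ is the complex conjugate
function of the reflected variables. With $P$ the fermion parity on
$\mathcal H_+$ and $\zeta_x=\lambda_x^\dagger P$ componentwise, put
\begin{equation}
\psi_x=\lambda_x\otimes1,\qquad
\psi_{\vartheta x}=-i\alpha_j\,P\otimes\overline\zeta_x .
\label{jw}
\end{equation}
This is an irreducible representation of the canonical anticommutation
relations, so it is equivalent to the original one.

Consider first the terms inside the reflected half. With $I,J$ running over
sites and components, $[\zeta_I^\dagger,\zeta_J]=-[\lambda_J^\dagger,\lambda_I]$.
Hence a bilinear $\frac12\sum q_{IJ}[\psi_I^\dagger,\psi_J]$ there, with $q$
hermitian, is the conjugate of the bilinear on $\Lambda_+$ with the matrix
$-\alpha_jq\alpha_j$. The ordering does not affect $H_F$, because $B$ is
traceless. Since
\begin{equation}
-\alpha_jB\alpha_j=B,\qquad
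-\alpha_j\,\vec\alpha\cdot(\vartheta y-\vartheta x)\,\alpha_j
=\vec\alpha\cdot(y-x),
\end{equation}
the quark terms of the two halves are conjugates of each other. So are the real
bosonic terms, apart from the values of $h$. The colour charges change sign
under this rule. A gauge transformation on the reflected half is therefore the
conjugate of the corresponding one on $\Lambda_+$.

Three kinds of terms cross the planes.
\begin{itemize}
\item A cut plaquette has the trace $\sum_{pq}X_{pq}\otimes\overline{X_{pq}}$,
where $X=u_x^{-1}U_{xy}u_y$. It enters $H_G$, together with its adjoint, with a
negative coefficient.
\item A cut axion link gives terms belonging to the separate halves, plus
\[
-f^2\sum_e\;e\cdot(\Sigma_x-h_x)\otimes
\overline{e\cdot(\Sigma_x-h_{\vartheta x})},
\]
where $e$ runs over an orthonormal basis of $\mathcal E$.
\item A cut quark link has the matrix $\pm t_{x,\vartheta x}$, and
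$-i(\pm t_{x,\vartheta x})\alpha_j=-\frac12Y_\pm$. As $Y_\pm$ commutes with $R$,
(\ref{jw}) turns the hopping term into
\[
-\frac12\sum_{I,J}\big[R(u_x)\,Y_\pm(\Sigma_x,\Sigma_{\vartheta x})\,
R(u_{\vartheta x})^\dagger\big]_{IJ}\;\zeta_{xI}\otimes\overline\zeta_{xJ}.
\]
By the positivity of $Y_\pm$, this is a finite sum of terms
$-F\otimes\overline F$, with
$F=2^{-1/2}\sum_I\zeta_{xI}[R(u_x)\kappa(\Sigma_x)]_{Il}$. The adjoint term has
the same form.
\end{itemize}
Let $h^+$ and $h^-$ be the reflection symmetric functions which agree with $h$
on $\Lambda_+$ and on the other half respectively. We have shown that
\begin{equation}
H(h)=H_+(h^+)\otimes1+1\otimes\overline{H_+(h^-)}
-\sum_iF_i(h^+)\otimes\overline{F_i(h^-)},
\label{split}
\end{equation}
with $H_+$ self-adjoint and finitely many bounded $F_i$.

Write a normalized ground state in Schmidt form,
$\Psi=\sum_ls_l\,\phi_l\otimes\overline{\phi'_l}$ with $s_l>0$, and define
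\[
\Psi_+=\sum_ls_l\,\phi_l\otimes\overline{\phi_l},\qquad
\Psi_-=\sum_ls_l\,\phi'_l\otimes\overline{\phi'_l}.
\]
These normalized states are again gauge invariant. To see this, regard $\Psi$ as
a Hilbert-Schmidt operator on $\mathcal H_+$. Invariance at the sites means that
the ranges of $\Psi$ and $\Psi^\dagger$ consist of vectors invariant at the
sites. Invariance at the midpoints means that $\Psi$ commutes with the midpoint
transformations. Both properties pass to $\Psi_+=(\Psi\Psi^\dagger)^{1/2}$ and
$\Psi_-=(\Psi^\dagger\Psi)^{1/2}$.

The expectation of the first two terms of (\ref{split}) in $\Psi$ is the mean of
the corresponding expectations for $(h^+,\Psi_+)$ and $(h^-,\Psi_-)$. For the
last term put $X_{lm}=\langle\phi_l|F_i(h^+)|\phi_m\rangle$ and
$X'_{lm}=\langle\phi'_l|F_i(h^-)|\phi'_m\rangle$, and use
\[
\re\sum_{l,m}s_ls_mX_{lm}X'^*_{lm}
\le\frac12\sum_{l,m}s_ls_m\big(|X_{lm}|^2+|X'_{lm}|^2\big).
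\]
The variational principle then yields
\begin{equation}
E[h]\ge\tfrac12E[h^+]+\tfrac12E[h^-].
\label{kls}
\end{equation}

The function $E[h]$ is continuous, depends only on the differences $h_x-h_y$,
and tends to infinity with them. It therefore has a minimum. Among the
minimizers choose one with the fewest links on which $h_x\neq h_y$. If there is
such a link, let one of the planes bisect it. By (\ref{kls}) both $h^\pm$ are
minimizers, and one of them has fewer such links than $h$. This is a
contradiction. Thus a constant $h$ is a minimizer, and (\ref{gd}) follows.

\section{Spontaneous breaking and massless axions}

Let $w$ be any real normalized eigenfunction of minus the lattice Laplacian, with
eigenvalue $\hat k^2>0$. For a unit vector $e\in\mathcal E$ put
$A_e=\sum_xw(x)\,e\cdot\Sigma_x$. The choice $h_x=\tau w(x)e/(f^2\hat k^2)$ in
(\ref{gd}) gives
\begin{equation}
H_\epsilon-E_\epsilon-\tau A_e+\frac{\tau^2}{2f^2\hat k^2}\ge0
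\qquad\mbox{for all real }\tau .
\label{op}
\end{equation}
The term linear in $\tau$ shows that $A_e$ has zero expectation in every ground
state. By polarization it has no matrix elements between ground states. For any
normalized ground state $\Omega$ we may therefore define
\[
\mu_p(e)=\langle\Omega|A_e(H_\epsilon-E_\epsilon)^pA_e|\Omega\rangle,
\qquad p=-1,0,1 .
\]
Evaluate (\ref{op}) in $\Omega+\tau(H_\epsilon-E_\epsilon)^{-1}A_e\Omega$. The
order $\tau^2$ gives
\begin{equation}
\mu_{-1}(e)\le\frac1{2f^2\hat k^2}.
\label{ir}
\end{equation}

Any smooth real function $F$ of the $\Sigma_x$ commutes with all of $H_\epsilon$
except the Laplacians $\Delta_x$. Hence
\begin{equation}
\langle\Omega|F(H_\epsilon-E_\epsilon)F|\Omega\rangle
=\frac1{2f^2}\sum_x\langle|\nabla_xF|^2\rangle .
\label{fsum}
\end{equation}
The gradient of $e\cdot\Sigma$ is the projection of $e$ on the tangent space of
$K$. Thus, with a sum over an orthonormal basis of $\mathcal E$,
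\begin{equation}
\mu_1(e)\le\frac1{2f^2},\qquad\sum_e\mu_1(e)=\frac d{2f^2}.
\label{m1}
\end{equation}

We can now prove (A). By the Schwarz inequality,
$\mu_0\le\sqrt{\mu_{-1}\mu_1}$, so that
$\sum_e\mu_0(e)\le\sqrt{nd}/(2f^2|\hat k|)$. Expand $\sum_x|\Sigma_x|^2=V$ in a
real orthonormal basis of modes. This gives
\begin{equation}
\langle|\Sigma_0|^2\rangle\ge1-\frac{\sqrt{nd}}{2f^2}\,
\frac1V\sum_{k\ne0}\frac1{|\hat k|}.
\label{lro}
\end{equation}
As $L\to\infty$, the sum divided by $V$ tends to
\[
\int\frac{d^3k}{(2\pi)^3|\hat k|}
\le\Big(\int\frac{d^3k}{(2\pi)^3\hat k^2}\Big)^{1/2}
=(0.25273\ldots)^{1/2}<0.503,
\]
where the value is that of Watson's integral [16]. The first half of (A)
follows, with a margin which is independent of $g$ and $M$.

The second half is an instance of the passage from long range order to an order
parameter [17], for which there is a short direct argument here. Let $\varrho$
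be the normalized projector on the ground states of $H$. It is invariant under
$K$. For $s>0$ use the trial density matrix
$\varrho_s=e^{sS}\varrho\,e^{sS}/\langle e^{2sS}\rangle_\varrho$. Since
$\sum_x|\nabla_xS|^2\le1/V$, (\ref{fsum}) shows that the expectation of $H$ in
$\varrho_s$ exceeds the minimum by at most $s^2/(2f^2V)$. Comparison with a
ground state of $H_\epsilon$ gives
\begin{equation}
\langle S\rangle_\epsilon
\ge\langle S\rangle_{\varrho_s}-\frac{s^2}{2\epsilon f^4V^2}
\ge\frac1{2s}\ln\langle e^{2sS}\rangle_\varrho-\frac{s^2}{2\epsilon f^4V^2}.
\end{equation}
The second step uses the convexity of the logarithm as a function of $s$.

By invariance, $e^{2sS}$ may be replaced in the last expectation by the Haar
average of $e^{2s\gamma\cdot\Sigma_0}$ over $\gamma\in K$. The mean of
$\Sigma_y\cdot\Sigma_0$ over $y$ is $|\Sigma_0|^2$. In every configuration,
therefore, some site has $\Sigma_y\cdot\Sigma_0\ge|\Sigma_0|^2$. Restrict
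$\gamma$ to the ball of radius $\delta$ about this $\Sigma_y$, whose Haar measure
$v_\delta>0$ is independent of the centre. Jensen's inequality then gives
\begin{equation}
\langle S\rangle_\epsilon\ge\langle|\Sigma_0|^2\rangle_\varrho-\delta
+\frac{\ln v_\delta}{2s}-\frac{s^2}{2\epsilon f^4V^2}.
\end{equation}
Taking $\delta$ small, then $s$ large, then $L$ large, makes the three
corrections smaller than the margin in (\ref{lro}). This proves (A).

For (B), take $e=iT$, which belongs to $\mathcal E$. Then $\chi=2\mu_{-1}$, and
the upper bound is (\ref{ir}). The lower bound is a Bogoliubov inequality [18].
Apply (\ref{sym}) to $\Omega$ with the site-dependent element
$\gamma_x=e^{isw(x)T}$. This produces gauge invariant states $\Omega_s$. With
$\xi=d\Omega_s/ds$ and all derivatives taken at $s=0$, define
\[
b'=\frac d{ds}\langle A\rangle_s=2\re\langle A\Omega|\xi\rangle,\qquad
D=\frac{d^2}{ds^2}\langle H_\epsilon\rangle_s
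=2\langle\xi|H_\epsilon-E_\epsilon|\xi\rangle .
\]
Since $A\Omega$ is orthogonal to the ground states, the Schwarz inequality gives
\begin{equation}
b'^2\le\chi(k)\,D .
\label{bog}
\end{equation}
The expectation of $\Sigma_x$ is independent of $x$, and
$1-\frac12(\Sigma+\Sigma^\dagger)$ is a non-negative matrix. Therefore, by (A),
\[
b'=N^{-1}\re\tr T^2\langle\Sigma_0\rangle
\ge1-\|T\|^2(1-\langle S\rangle)\ge b .
\]

It remains to bound $D$. The gauge terms, the Laplacians and the single-site
quark terms are invariant under the local rotation. The source contributes at
most $\epsilon f^2$. By the global symmetry, a link term changes as if only its
end $x$ were rotated, through the angle $\beta=s[w(x)-w(y)]$. For the axion link
the second derivative in $\beta$ is
$f^2N^{-1}\re\tr\Sigma_y^\dagger T^2\Sigma_x\le f^2$.

For the quark link the hopping matrix becomes
\[
t(\beta)={\rm diag}(e^{-i\beta T},1)\;t(e^{i\beta T}\Sigma_x,\Sigma_y).
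\]
Each of its terms contains at most two factors $e^{\pm i\beta T}$. The bounds on
the norms of these terms add up to $1/2$ in a diagonal block, and to
$r/2\le1/4$ in an off-diagonal block. Hence $\|t''\|\le3\|T\|^2$. The norm of
$\psi_x^\dagger q\psi_y+{\rm h.c.}$ is the sum of the singular values of $q$,
and so is at most $4N\|q\|$. The second derivative of the quark link is thus
bounded by $c$. As $\sum_{\rm links}[w(x)-w(y)]^2=\hat k^2$, we obtain
\begin{equation}
D\le(f^2+c)\hat k^2+\epsilon f^2 .
\end{equation}
Together with (\ref{bog}), this proves (\ref{pole}).

Finally, (\ref{pole}) and (\ref{m1}) give $\mu_1/\mu_{-1}\le\omega_k^2$. The
ratio $\mu_1/\mu_{-1}$ is the mean square excitation energy when each eigenstate
is weighted by its contribution to $\chi(k)$. All contributing states can be
taken to have momentum transfer $\pm k$. At least one of them has excitation
energy at most $\omega_k$, and by Markov's inequality those above $2\omega_k$
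carry at most a quarter of the weight. This completes the proof of (B).

For (C), the axion Hamiltonian with its source is a system of harmonic
oscillators. Its couplings to the quarks are bounded, with bounded derivatives.
The spectrum is again discrete. Section 3 applies with $h_x$ real and
$\varphi_x-h_x$ in place of $e\cdot(\Sigma_x-h_x)$. These factors $F_i$ are
unbounded, but their squares are controlled by $H_+$, so all the sums converge.
Also $E[h]$ still tends to infinity with the differences of $h$, because
$\epsilon>0$. Hence (\ref{ir}) holds, and $\mu_1=1/(2f^2)$. The local rotation is
now $\varphi_x\to\varphi_x+sw(x)$, for which $b'=1$ identically, so that (A) is
not needed. The bound on $D$ and the remaining steps are unchanged.

\section{Dependence on $\theta$}

To prove (D), remove the axion from the mass term by the unitary transformation
$\psi_{Lx}\to\Sigma_x\psi_{Lx}$. It commutes with gauge transformations and has
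three effects.
\begin{itemize}
\item The single-site quark term becomes that of $H_W(M)$.
\item Each hopping matrix becomes a polynomial in $\Sigma_x^\dagger\Sigma_y$ and
its adjoint, equal to the Wilson matrix at $\Sigma_x=\Sigma_y$. The link term
thus differs from the Wilson one by at most $C_1|\Sigma_x-\Sigma_y|$ in norm.
\item Write $-\Delta_x=\sum_lp_l^2$, where $p_l$ generates
$\Sigma_x\to\Sigma_xe^{isT_l}$ for orthonormal generators $T_l$. Then $p_l$
becomes $p_l+\nu_l$, with $\nu_l=\psi_{Lx}^\dagger T_l\psi_{Lx}$ bounded and
commuting with $p_l$.
\end{itemize}
All constants here depend only on $N$ and $K$. Now
\[
\pm\frac{p_l\nu_l}{f^2}\le\frac1f\Big(\frac{p_l^2}{2f^2}+\frac{\nu_l^2}2\Big),
\qquad
C_1|\Sigma_x-\Sigma_y|\le\frac1f\Big(\frac{f^2}2|\Sigma_x-\Sigma_y|^2
+\frac{C_1^2}2\Big).
\]
For $f\ge1$, the transformed Hamiltonian $H'$ therefore satisfies
\begin{equation}
\pm(H'-H_\Sigma-H_W)\le f^{-1}(H_\Sigma+C_2V).
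\label{comp}
\end{equation}
The operators $H_\Sigma$ and $H_W$ act on different tensor factors. Also
$0\le E_\Sigma\le C_3V$, as one sees from a product of smooth wave functions of
width $1/f$ about the identity. Put $C_4=C_2+C_3$. A product of ground states of
$H_\Sigma$ and $H_W$, used as a trial state in (\ref{comp}), gives
\[
E\le E_\Sigma+E_W+C_4V/f .
\]
The opposite sign in (\ref{comp}), in a ground state of $H'$, gives
\[
E\ge E_\Sigma+\langle H_W\rangle-C_4V/f .
\]
Since $\langle H_W\rangle\ge E_W$, these two inequalities prove (\ref{theta})
with $C=2C_4$.

\section{Conclusion}

The symmetry induced by the axion field has been realized in a unitary theory in
which all the fields are quantized. The conclusions suggested by the
Pauli-Villars argument of [3] are theorems there. The symmetry breaks
spontaneously once $a\rho_0$ exceeds an explicit constant, and the gauge
dynamics gives the axion no mass at any coupling. For a real-valued axion,
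masslessness holds at every lattice spacing.

The implication for $\theta$ is contained in (D). Up to a constant and an error
$C/f$, the vacuum energy density is that of the theory without axions at the
{\it same} complex mass matrix. The quarks and gauge fields minimize the energy
density of that theory to the same accuracy. There is no minimization over the
phase of $M$. By (\ref{sym}), the vacua selected by different directions of the
source are unitarily equivalent, so the choice of vacuum cannot alter $\theta$
either.

This does not conflict with the mass of the conventional axion [2]. In continuum
language, placing the axion in the regulator amounts to adding a Wess-Zumino
term which cancels the anomalous variation [19]. For the ordinary axion this
term is proportional to $\varphi\,\tr F\tilde F$. The two regularizations
therefore define different theories, and the present one does not solve the
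strong CP problem. Our results also do not cover the renormalizable model of
[1], in which the scalar field can vanish.

Some questions remain open. We have bounded the axion spectrum without isolating
a one-particle state, and in curved spacetime we have established only the
conservation law. The order in (A) is driven by the axion kinetic term, so it
does not settle chiral symmetry breaking in QCD without axions. The positivity
of the kernels $Y_\pm$ holds for arbitrary chiral groups, and may be useful in
other theories of Wilson fermions coupled to scalar fields.

\section*{REFERENCES}
\begin{enumerate}
\item R. Peccei \& H. Quinn, {\it Phys. Rev. Letters} {\bf 38}, 1440 (1977);
{\it Phys. Rev.} {\bf D16}, 1791 (1977)
\item S. Weinberg, {\it Phys. Rev. Letters} {\bf 40}, 223 (1978);
F. Wilczek, {\it Phys. Rev. Letters} {\bf 40}, 279 (1978)
\item P. Mitra, {\it J. Phys. Commun.} {\bf 1}, 015002 (2017), arXiv:1708.07423
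\item D. Chatterjee \& P. Mitra, {\it J. Phys. Commun.} {\bf 5}, 045009 (2021),
arXiv:2104.13200
\item P. Mitra, arXiv:2201.10979 (2022)
\item P. V. D. Swift, {\it Phys. Letters} {\bf B145}, 256 (1984);
J. Smit, {\it Acta Phys. Polon.} {\bf B17}, 531 (1986)
\item S. V. Zenkin, arXiv:hep-lat/9205012, arXiv:hep-lat/9210040 (1992)
\item Z. Lu \& S.-H. Shao, arXiv:2611.20084 (2026)
\item M. Salmhofer \& E. Seiler, {\it Commun. Math. Phys.} {\bf 139}, 395 (1991)
\item Y. Goto \& T. Koma, arXiv:2209.06031 (2022), arXiv:2310.15922 (2023);
S. Fabbri \& L. Goller, arXiv:2606.13075 (2026)
\item J. Fr\"ohlich, B. Simon \& T. Spencer, {\it Commun. Math. Phys.} {\bf 50},
79 (1976); F. J. Dyson, E. H. Lieb \& B. Simon, {\it J. Stat. Phys.} {\bf 18},
335 (1978); T. Kennedy, E. H. Lieb \& B. S. Shastry, {\it J. Stat. Phys.}
{\bf 53}, 1019 (1988)
\item J. Kogut \& L. Susskind, {\it Phys. Rev.} {\bf D11}, 395 (1975)
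\item E. Seiler \& I. O. Stamatescu, {\it Phys. Rev.} {\bf D25}, 2177 (1982)
\item E. H. Lieb, {\it Phys. Rev. Letters} {\bf 73}, 2158 (1994)
\item A. Jaffe \& B. Janssens, arXiv:1607.07126 (2016); for spatial reflections
in Hamiltonian gauge theory see also {\it Bootstrapping lattice Yang-Mills
theory in Hamiltonian formalism}, arXiv:2612.42170
\item G. N. Watson, {\it Quart. J. Math.} {\bf 10}, 266 (1939)
\item T. Koma \& H. Tasaki, {\it Commun. Math. Phys.} {\bf 158}, 191 (1993)
\item H. Wagner, {\it Z. Phys.} {\bf 195}, 273 (1966); for its use in bounding
spin wave energies see T. Momoi, {\it J. Phys. Soc. Japan} {\bf 63}, 2507 (1994)
\item J. Wess \& B. Zumino, {\it Phys. Letters} {\bf B37}, 95 (1971);
J. Preskill, {\it Ann. Phys.} {\bf 210}, 323 (1991)
\end{enumerate}

\end{document}
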